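\documentclass[a4paper,notitlepage,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newcommand{\pal}[1]{|#1|_{\rm pal}}

\title{On computing the palindromic length in linear time and small space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{palindromic length} of a word is the smallest number of palindromes into which it can be cut. Bathie, Ellert and Starikovskaya asked whether it can be computed in linear time and sublinear space simultaneously. We show that it can: time $O(n)$ and $O(n/\log n)$ memory cells suffice for every word of length $n$. Far less memory is needed for few palindromes. Given $k$, we decide whether the palindromic length is at most $k$ in time $O(n)$ with $(2k)^{O(k)}$ cells, or in time $(2k)^{O(k)}n$ with $O(k)$ cells. In particular, for each fixed $k$, products of $k$ palindromes are recognized in linear time and constant space.
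\end{abstract}

\section{Introduction}

Let $w=w_1\cdots w_n$ be a word over an arbitrary alphabet, and let $\tilde w=w_n\cdots w_1$ be its reversal. We call $w$ a \emph{palindrome} if $w=\tilde w$; the empty word is one. The \emph{palindromic length} $\pal{w}$ is the smallest $k$ for which $w$ is a product of $k$ non-empty palindromes. For instance, $001011=(00)(101)(1)=(0)(010)(11)$, and two palindromes are not enough, so $\pal{001011}=3$.

Frid, Puzynina and Zamboni \cite{fpz} conjectured that the palindromic length is unbounded on the factors of any infinite word which is not ultimately periodic. They proved this for a class containing all power-free words, and the general case was treated by Rukavicka \cite{ruk}. Our concern is the cost of computing $\pal{w}$. The recognition of products of palindromes goes back to Knuth, Morris and Pratt \cite{kmp}. Galil and Seiferas \cite{gs78} recognized products of $k\leq 4$ palindromes in linear time. For general $k$, time $O(kn)$ was reached in \cite{krs} and time $O(n)$ in \cite{rs}. The palindromic length was computed in time $O(n\log n)$ in \cite{fgkk,isibt}, and in time $O(n)$ by Borozdin, Kosolobov, Rubinchik and Shur \cite{bkrs}. These algorithms use a linear amount of memory.

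We work in the usual read-only model. The machine is a RAM with \emph{cells} of $\Theta(\log n)$ bits, on which arithmetic, shifts and bitwise operations take constant time. Any two letters of the input can be tested for equality in constant time, and the input cannot be modified. Space is the number of cells used besides the input. In this model, Bathie, Ellert and Starikovskaya \cite{bes} compute $k=\pal{w}$ in
\[
\mbox{time } O\bigl(n\cdot 6^{k^2}\log^{\lceil k/2\rceil}n\bigr)
\quad\mbox{and space } O\bigl(6^{k^2}\log^{\lceil k/2\rceil}n\bigr).
\]
To our knowledge these are the best bounds in sublinear space. The time is superlinear already for constant $k$, and the space bound is sublinear only for $k=O(\sqrt{\log n})$. They leave open the following problem.

\begin{question}\label{q}
Can the palindromic length be computed both in time $O(n)$ and in space $o(n)$?
\end{question}

We answer it affirmatively, by deterministic algorithms. In Section \ref{s:k} we recognize products of $k$ palindromes in time $(2k)^{O(k)}n$ and space $O(k)$. In Section \ref{s:long} we remove the dependence of the time on $k$, at the price of space $(2k)^{O(k)}$, which still does not depend on $n$. In Section \ref{s:all} we obtain time $O(n)$ and space $O(n/\log n)$ for all words. What remains open is described in Section \ref{s:disc}. Logarithms are binary, and all implied constants are absolute.

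Our starting point is the counting argument of \cite{fpz}. Two palindromes which begin at the same place and have close lengths force a period. So, away from repetitions, there are only $O(1)$ palindromes of each order of magnitude at a given place, and only $(\log n)^{O(k)}$ ways to begin a word with $k$ palindromes. We make the same count, but choose the palindromes from the longest to the shortest. The number of choices made down to the length $n/2^j$ is then polynomial in $j$, while a choice at that length costs time $O(n/2^j)$, and the resulting series converges. Repetitions are handled in \cite{fpz} by keeping track of the ends of runs. The ends of runs will also tell us where to look for the next palindrome.

\section{The case of a given number of palindromes}\label{s:k}

\begin{theorem}\label{t:k}
One can decide whether a word $w$ of length $n$ is a product of exactly $k$ non-empty palindromes in time $(2k)^{O(k)}n$ and space $O(k)$. The palindromic length can be computed within the same bounds, with $k=\pal{w}$.
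\end{theorem}

The integers $0,\ldots,n$ are called \emph{cuts}, and we write $w(x..y]=w_{x+1}\cdots w_y$. The \emph{centre} of this occurrence is the integer $x+y$. Let $\rho(c)$ be the length of the longest palindrome with centre $c$, which we call the \emph{maximal} one. Thus $w(x..y]$ is a palindrome if and only if $y-x\leq\rho(x+y)$.

We use two classical results. By the theorem of Fine and Wilf \cite{fw}, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. By a theorem of Galil and Seiferas \cite{gs83}, all occurrences of a pattern in a text can be listed in linear time and constant space, using only equality tests on letters.

\begin{lemma}\label{l:fw}
Let $u$ and $v$ have shortest periods $p$ and $q$. If $u$ shares a factor of length at least $p+q$ with $v$ or with $\tilde v$, then $p=q$.
\end{lemma}
{\sc Proof.} The common factor has period $\gcd(p,q)$ and contains a full period of each word. So both words have period $\gcd(p,q)$. \hfill $\Box$

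\smallskip
A \emph{mirror} consists of an interval of cuts $[b,e]$, its \emph{domain}, and a set $C$ of integers, its \emph{centres}, such that $w(x..y]$ is a palindrome whenever $b\leq x\leq y\leq e$ and $x+y\in C$. We say that the mirror \emph{links} such $x$ and $y$. Only two kinds of mirrors will be used:
\begin{itemize}
\item in a \emph{rigid} mirror, $C=\{b+e\}$;
\item in a \emph{flexible} mirror, $C$ is a residue class modulo the shortest period of $w(b..e]$, which we call the period of the mirror.
\end{itemize}
Either kind occupies $O(1)$ cells.

\begin{example}
{\rm In $w=1101010100$, the domain $[1,9]$ and the odd centres form a flexible mirror of period $2$. It links $1$ and $8$, and also $2$ and $5$. The rigid mirror with domain $[1,8]$ links the first pair but not the second.}
\end{example}

The next lemma develops the observation of \cite{fpz} on palindromes with a common beginning. Its description of them by an arithmetic progression is well known; see, e.g., \cite{abg,fgkk,krs}. For integers $h\geq 1$ and $m$, put $a=m-2h$ and
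\[
D(h,m)=\{c:\ 2m\leq c<2m+2h,\ 0\leq a,\ c-a\leq n,\ w(a..c-a]\mbox{ is a palindrome}\}.
\]
The palindromes in this definition have lengths in $[4h,6h)$. So $D(h,m)$ contains every $c\in[2m,2m+2h)$ with $\rho(c)\geq 6h$.

\begin{lemma}\label{l:prog}
Suppose that $D=D(h,m)$ has at least two elements. Then $D$ is an arithmetic progression with difference $p<2h$, and there is an interval $[b,e]\supseteq[a,a+4h]$ with the following properties.
\begin{enumerate}
\item The word $w(b..e]$ has shortest period $p$, and cannot be extended in $w$ with this period.
\item The domain $[b,e]$ and the class of $D$ modulo $p$ form a flexible mirror.
\item For $c\in D\setminus\{b+e\}$, the maximal palindrome with centre $c$ occupies the interval $[\max(b,c-e),\min(e,c-b)]$. In particular, $\rho(c)=\min(c-2b,2e-c)$.
\end{enumerate}
\end{lemma}
{\sc Proof.} Let $c_1=\max D$ and $u=w(a..c_1-a]$. For any other $c\in D$, the palindrome $w(a..c-a]$ is a prefix of the palindrome $u$, hence also a suffix. So $c_1-c<2h$ is a period of $u$. Since $|u|\geq 4h$, the shortest period $p$ of $u$ divides $c_1-c$ by the theorem of Fine and Wilf. Extending $u$ as far as possible with period $p$ gives $[b,e]$ and the first property.

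Continue $u$ periodically to a two-sided infinite word. As $u$ is a palindrome of length at least $p$, this word is symmetric about the centre $c_1$, and therefore about every $c\equiv c_1\pmod p$. It agrees with $w$ between $b$ and $e$. This gives the second property, and shows that $D$ consists of all $c\equiv c_1\pmod p$ in $[2m,c_1]$.

Let $c\in D$ and $c<b+e$. The palindrome $w(b..c-b]$ cannot be extended: either $b=0$, or $w_b$ disagrees with the periodic word while $w_{c-b+1}$ agrees with it. The case $c>b+e$ is symmetric. \hfill $\Box$

\smallskip
We call $[b,e]$ the \emph{run} of $D$. The \emph{special} centre of $D$ is its only element if $|D|=1$, and is $b+e$ if $|D|\geq 2$ and $b+e\in D$. In the other cases there is no special centre.

Let $h\leq n$ be a power of two, possibly $1$, and let $m\in[0,n]$ be a multiple of $h$. An \emph{$(h,m)$-tile} is a list of at most two mirrors such that
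\begin{itemize}
\item a flexible mirror in the list has period less than $2h$;
\item if $w(x..y]$ is a palindrome with $6h\leq y-x<12h$ and $2m\leq x+y<2m+2h$, then some mirror in the list links $x$ and $y$.
\end{itemize}

\begin{lemma}\label{l:tile}
The set $D(h,m)$, and an $(h,m)$-tile, can be computed in time $O(h)$ and space $O(1)$.
\end{lemma}
{\sc Proof.} A centre $c\in[2m,2m+2h)$ belongs to $D(h,m)$ exactly when the reversal of $w(a..a+4h]$ has an occurrence ending at $c-a$. We list these occurrences by \cite{gs83} and keep the first two and the last.

All palindromes to be covered by the tile lie between the cuts $m-6h$ and $m+7h$. So we may replace $w$ by its part between these cuts. In this shorter word we find the run and the maximal palindrome at the special centre, when they exist, by direct comparisons. By Lemma \ref{l:prog}, the corresponding flexible and rigid mirrors form a tile. \hfill $\Box$

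\smallskip
The plan of the proof of Theorem \ref{t:k} is as follows. We fix one factorization and describe it gradually by mirrors. We first show that a partial description locates all the cuts, with an error proportional to the largest detail still missing (Lemma \ref{l:lists}). So this detail can be guessed among few possibilities. We then count all sequences of guesses.

A \emph{description} assigns mirrors to some of the \emph{steps} $1,\ldots,k$. A step is called rigid or flexible according to its mirror, and \emph{open} if it has none. A \emph{chain} is a maximal interval of indices $\{f,\ldots,g\}\subseteq\{0,\ldots,k\}$ such that none of the steps $f+1,\ldots,g$ is flexible. The \emph{landmarks} of an index $i$ are the ends of the domains assigned to the steps $i$ and $i+1$, together with $0$ if $i=0$ and $n$ if $i=k$. An index has at most four landmarks.

Suppose that $w$ is a product of $k$ non-empty palindromes, and let
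\[
0=x_0<x_1<\cdots<x_k=n
\]
be the lexicographically least sequence of cuts of such a factorization. The \emph{length} of step $i$ is $x_i-x_{i-1}$. Its \emph{size} is its length if it is open, $3p$ if it is flexible with period $p$, and $0$ if it is rigid. The \emph{level} of a description is the largest size of a step. A description of level $\ell$ is \emph{good} if each step $i$ which is not open has length at least $\ell$, and its mirror links $x_{i-1}$ and $x_i$. The description with all steps open is good.

The following lemma is where repetitions are dealt with. Its proof moves consecutive cuts in alternating directions, a device also used by Frid \cite{frid} for the Thue--Morse word.

\begin{lemma}\label{l:slide}
In a good description of level $\ell>0$, every chain contains an index $i$ such that $x_i$ is within distance $k\ell$ of a landmark of $i$.
\end{lemma}
{\sc Proof.} This is clear for a chain containing $0$ or $k$. Let $\{f,\ldots,g\}$ be another chain. The steps $f$ and $g+1$ are flexible, with periods $p,q\leq\ell/3$. Suppose that the claim fails. Then for $f\leq i\leq g$ the interval $[x_i-k\ell,x_i+k\ell]$ lies in the domain of each mirror assigned to step $i$ or $i+1$.

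Put $r_i=(k-i+f)\ell$ and $v_i=w(x_i-r_i..x_i+r_i]$. Since $g-f\leq k-2$, we have $r_i\geq 2\ell$. The word $v_f$ lies in the domain of step $f$. Let $f<i\leq g$. If step $i$ is open, then $x_i-x_{i-1}\leq\ell$, and the occurrence $v_i$ lies inside $v_{i-1}$. If it is rigid, then $v_{i-1}$ lies in its domain, and $v_i$ is the reversal of a factor of $v_{i-1}$. By induction, each $v_i$ is well defined and is, up to reversal, a factor of $v_f$. In particular it has period $p$. The word $v_g$ also lies in the domain of step $g+1$, and $|v_g|\geq 4\ell$. So $p=q$ by Lemma \ref{l:fw}.

Define signs by $\varepsilon_f=1$ and, for $f<i\leq g$, by $\varepsilon_i=\varepsilon_{i-1}$ if step $i$ is open and $\varepsilon_i=-\varepsilon_{i-1}$ if it is rigid. Replace $x_i$ by $x_i-\varepsilon_i p$ for $f\leq i\leq g$. We check that all the affected steps remain non-empty palindromes.
\begin{itemize}
\item An open step $i$ is translated by $p$ inside the $p$-periodic word $v_{i-1}$, because $\ell+p\leq r_{i-1}$. So it spells the same word.
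\item A rigid step keeps its centre and stays in its domain. Its length was at least $\ell$, and changes by $2p<\ell$.
\item Each of the steps $f$ and $g+1$ stays in its domain and keeps its centre modulo $p$. Its length was at least $\ell$, and changes by $p<\ell$.
\end{itemize}
The cuts before $x_f$ have not moved, and $x_f$ has decreased. This contradicts the choice of the factorization. \hfill $\Box$

\begin{example}
{\rm Take $w=0^910^9$ and $k=3$. Every $t\in\{1,\ldots,9\}$ gives a factorization $(0^t)(0^{9-t}10^{9-t})(0^t)$. The outer steps are linked by flexible mirrors of period $1$, and the middle step by the rigid mirror with domain $[0,19]$. The cuts $x_1$ and $x_2$ slide in opposite directions, and in the least factorization $x_1=1$ is next to the landmark $0$.}
\end{example}

Given a description and an index $i$, we define a list $E_i$ of integers. Take any index $i'$ in the chain of $i$ and any landmark $z$ of $i'$. Walk from $i'$ to $i$, replacing $z$ by $c-z$ at each rigid step with centre $c$ and leaving it unchanged at each open step. The results form $E_i$. This list has at most $4(k+1)\leq 8k$ entries, and each entry can be computed from the description in time $O(k)$.

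\begin{lemma}\label{l:lists}
In a good description of level $\ell>0$, each cut $x_i$ is within distance $2k\ell$ of an entry of $E_i$.
\end{lemma}
{\sc Proof.} Start from the index and the landmark given by Lemma \ref{l:slide}. The initial error is at most $k\ell$. A rigid step preserves its absolute value, and an open step increases it by at most $\ell$. \hfill $\Box$

\smallskip
We refine descriptions by \emph{moves} of three types. Their definition does not refer to the factorization.
\begin{itemize}
\item[(A)] Choose an open step $i$, an entry $z$ of $E_{i-1}$, and a power of two $h\leq n$ not exceeding the value of $h$ in any earlier move of this type. Choose a multiple $m\in[0,n]$ of $h$ with $|m-z|\leq 30kh$. Assign to step $i$ one of the mirrors of an $(h,m)$-tile.
\item[(B)] Choose an open step $i$, an entry $z$ of $E_{i-1}$, and cuts $x<y\leq x+5$ with $|x-z|\leq 10k$. If $w(x..y]$ is a palindrome, assign to step $i$ the rigid mirror with domain $[x,y]$.
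\item[(C)] Choose a flexible step $i$, with domain $[b,e]$ and period $p$, and entries $z$ of $E_{i-1}$ and $z'$ of $E_i$. Choose a centre $c\in[2b,2e]$ of its mirror with $|c-z-z'|\leq 12kp$. Replace the mirror by the rigid one with domain $[\max(b,c-e),\min(e,c-b)]$.
\end{itemize}
Sequences of moves always start with all steps open, and so have at most $2k$ terms. A choice which cannot be carried out is counted as a move that ends its sequence.

\begin{lemma}\label{l:complete}
If $w$ is a product of $k$ non-empty palindromes, then some sequence of moves leads to a good description in which all steps are rigid.
\end{lemma}
{\sc Proof.} Consider a good description of level $\ell>0$, and a step $i$ of size $\ell$. We apply Lemma \ref{l:lists} in each of three cases.

Suppose that step $i$ is open and $\ell\geq 6$. Let $h$ be the power of two with $6h\leq\ell<12h$, and let $m$ be the multiple of $h$ with $2m\leq x_{i-1}+x_i<2m+2h$. Then $|m-x_{i-1}|\leq 6h$, so $|m-z|\leq 24kh+6h\leq 30kh$ for some $z$ in $E_{i-1}$. A move (A) therefore provides a mirror linking $x_{i-1}$ and $x_i$. The new size of the step is less than $6h\leq\ell$.

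If step $i$ is open and $\ell\leq 5$, we use a move (B) with $x=x_{i-1}$ and $y=x_i$. If it is flexible, then $\ell=3p$, and $x_{i-1}+x_i$ is within $4k\ell=12kp$ of some $z+z'$. We use a move (C) with $c=x_{i-1}+x_i$.

In all cases the level does not increase, and step $i$ has length at least $\ell$. So the description remains good. Since the level never increases, neither do the successive values of $h$, as (A) requires. We continue until the level is $0$. \hfill $\Box$

\smallskip
Let $H$ be the largest power of two not exceeding $n$. A sequence of moves has \emph{depth} $j$ if the smallest value of $h$ used in it is $H/2^j$. It has depth $0$ if it contains no move (A).

\begin{lemma}\label{l:count}
There is an absolute integer constant $c_0\geq 2$ such that, with $B=(2k)^{c_0k}$, there are at most $B\,2^{j/2}$ sequences of moves of depth $j$.
\end{lemma}
{\sc Proof.} There are $O(k^3)$ moves (A) for each value of $h$, $O(k^3)$ moves (B) and $O(k^4)$ moves (C). So each term of a sequence of depth $j$ is chosen among at most $c_1k^4(j+1)$ possibilities, for an absolute constant $c_1\geq 1$. Hence there are at most $(2c_1k^4(j+1))^{2k}$ such sequences. The inequality $t\leq 2^t$ with $t=(j+1)/4k$ gives $(j+1)^{2k}\leq(4k)^{2k}2^{(j+1)/2}$, and the claim follows. \hfill $\Box$

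\smallskip
{\sc Proof of Theorem \ref{t:k}.} We may assume $k\leq n$. Explore all sequences of moves by depth-first search. When all steps are rigid, with centres $c_1,\ldots,c_k$, put $y_0=0$ and $y_i=c_i-y_{i-1}$. Accept if $y_0<\cdots<y_k=n$ and the $i$th mirror links $y_{i-1}$ and $y_i$ for every $i$. This test takes time $O(k)$. An accepted word has the required factorization by the definition of a mirror, and the converse is Lemma \ref{l:complete}.

The current description takes $O(k)$ cells. For each of the at most $2k$ current moves, we store its parameters and the mirror it has overwritten in $O(1)$ cells. Entries of the lists $E_i$ and tiles are recomputed whenever they are needed. So the space is $O(k)$.

By Lemma \ref{l:tile}, the last move of a sequence of depth $j$ costs time $O(k+H/2^j)$. By Lemma \ref{l:count}, the total time is of order at most
\begin{equation}\label{e:time}
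\sum_{j=0}^{\log H}B\,2^{j/2}\Bigl(k+\frac{H}{2^j}\Bigr)=O(kB\sqrt n+Bn)=(2k)^{O(k)}n.
\end{equation}
To compute the palindromic length, try $k=1,2,\ldots$ in turn. \hfill $\Box$

\section{Long palindromes and optimal time}\label{s:long}

The term $Bn$ in \eqref{e:time} comes from computing the same few large tiles again and again. Storing them gives the following theorem.

\begin{theorem}\label{t:opt}
Given a word $w$ of length $n$ and a positive integer $k$, one can compute $\pal{w}$, or report that it exceeds $k$, in time $O(n)$ and space $(2k)^{O(k)}$.
\end{theorem}

Lemma \ref{l:tile} alone would cost time $O(n)$ for each value of $h$. To avoid this, we adapt the algorithm of Manacher \cite{man}, which finds all maximal palindromes in linear time and linear space. Compact representations of the maximal palindromes are known \cite{itz}; here the construction itself must also fit in the allowed space. In the next two lemmas, $\tau\leq n$ is a power of two.

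\begin{lemma}\label{l:table}
In time $O(n)$ and space $O(n/\tau)$ one can build a table which contains the sets $D(\tau,m)$ for all multiples $m\in[0,n]$ of $\tau$, and gives $\rho(c)$ in constant time for every $c$ in these sets. This includes every $c$ with $\rho(c)\geq 6\tau$.
\end{lemma}
{\sc Proof.} By Lemma \ref{l:prog}, it is enough to store for each $m$ the progression $D(\tau,m)$, its run, and the value of $\rho$ at its special centre. We treat the values of $m$ in increasing order. The progressions take total time $O(n)$ by Lemma \ref{l:tile}.

Consider the runs. Their lengths are at least $4\tau$ and their periods are less than $2\tau$. Two runs overlapping in at least $4\tau$ letters have the same period by Lemma \ref{l:fw}, and so coincide by maximality. When a run is needed for $m$, we test whether the last run found contains $[m-2\tau,m+2\tau]$. If it does, we reuse it. Otherwise we find the new run by direct comparisons, in time proportional to its length.

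A run which serves two values of $m$ serves every value between them that needs a run. So no run is computed twice. There are $O(n/\tau)$ distinct runs, none contains another, and neighbouring ones overlap in fewer than $4\tau$ letters. Their total length is thus $O(n)$.

Consider now the special centres. Among those already treated, we remember a centre $c^\circ$ whose maximal palindrome has the largest right end $R$. Initially $c^\circ=R=0$. Let $c$ be the next special centre. In time $O(\tau)$ we either find $\rho(c)$ or establish that $\rho(c)\geq 6\tau$. Assume the latter.

If $2R-c<6\tau$, we already have a palindrome with centre $c$ which ends after $R$. If $2R-c\geq 6\tau$, put $c'=2c^\circ-c$. The symmetry of the maximal palindrome at $c^\circ$ gives
\[
\min(\rho(c),2R-c)=\min(\rho(c'),2R-c).
\]
So $\rho(c')\geq 6\tau$, and since $c'<c^\circ$, this value is already in the table. If $\rho(c')<2R-c$, then $\rho(c)=\rho(c')$. Otherwise $w(c-R..R]$ is a palindrome.

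In the cases where $\rho(c)$ is not yet determined, we have a palindrome with centre $c$ ending at $R$ or later, and we extend it letter by letter. Each successful comparison increases $R$, so there are at most $n$ of them in all. \hfill $\Box$

\begin{lemma}\label{l:alltiles}
One can compute and store $(h,m)$-tiles for all $h\geq\tau$ and all $m$ in time $O(n+(n/\tau)\log n)$ and space $O(n/\tau)$.
\end{lemma}
{\sc Proof.} Build the table of Lemma \ref{l:table}. There are $O(n/\tau)$ pairs $(h,m)$, and we spend time $O(\log n)$ on each. Put
\[
C(h,m)=\{c\in[2m,2m+2h):\ \rho(c)\geq 6h\}\subseteq D(h,m).
\]
Suppose that $D(h,m)$ has a run $[b,e]$. By Lemma \ref{l:prog}, the function $\rho$ on $D(h,m)$ is strictly increasing for $c\leq b+e$ and strictly decreasing for $c\geq b+e$; here we use that $\rho(b+e)\geq e-b$ if $b+e\in D(h,m)$. So $C(h,m)$ consists of consecutive terms of $D(h,m)$. Moreover, on $C(h,m)$ and on $D(\tau,m)$, binary searches using the table find a maximum of $\rho$ and the terms at which $\rho$ reaches a given threshold.

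In this way we obtain $C(\tau,m)$ from $D(\tau,m)$. We obtain $C(2h,m)$ as the union of the parts of $C(h,m)$ and $C(h,m+h)$ on which $\rho\geq 12h$. This union is an arithmetic progression, so its first two terms and its last term describe it.

It remains to make a tile from $C=C(h,m)$. If $C$ is empty, so is the tile. Otherwise let $c^*$ maximize $\rho$ on $C$, and take the rigid mirror of the maximal palindrome at $c^*$. If $C$ has other elements, let $c'$ and $c''$ be the smallest and the largest of them. None of the other elements is $b+e$. So, by Lemma \ref{l:prog}, all their maximal palindromes lie in
\[
\Bigl[\frac{c'-\rho(c')}{2},\ \frac{c''+\rho(c'')}{2}\Bigr]\subseteq[b,e].
\]
This interval has length at least $6h$. By Lemma \ref{l:fw}, its shortest period is that of the run, which is the difference $p<2h$ of $C$. Together with the class of $C$ modulo $p$, it forms the second mirror of the tile. \hfill $\Box$

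\smallskip
{\sc Proof of Theorem \ref{t:opt}.} Let $B$ be as in Lemma \ref{l:count}, and note that $k^2\leq B$. If $n<B^4$, we apply Theorem \ref{t:all} below, whose proof does not use the present theorem.

Suppose that $n\geq B^4$. Choose a power of two $\tau$ with $n/(2B^3)<\tau\leq n/B^3$. Then $\tau>n^{1/4}/2$, so Lemma \ref{l:alltiles} takes time $O(n)$ and space $O(B^3)$. Run the search of Theorem \ref{t:k} for $1,\ldots,k$ palindromes, reading the tiles with $h\geq\tau$ from memory. In \eqref{e:time}, the term $H/2^j$ is now present only when $H/2^j<\tau$. So each search takes time $O(kB\sqrt n+B\sqrt{n\tau})$, and all $k$ searches take time
\[
O\bigl(B^2\sqrt n+B^{3/2}\sqrt{n\tau}\bigr)=O(n).\qquad\Box
\]

\section{The case of arbitrary palindromic length}\label{s:all}

The preceding results save space only when $\pal{w}=O(\log n/\log\log n)$. The next theorem completes the answer to Question \ref{q}.

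\begin{theorem}\label{t:all}
The palindromic length of any word of length $n$ can be computed in time $O(n)$ and space $O(n/\log n)$.
\end{theorem}

Write $d(y)=\pal{w(0..y]}$, with $d(0)=0$. Call $x<y$ a \emph{neighbour} of $y$ if $w(x..y]$ is a palindrome. Then
\begin{equation}\label{e:dp}
d(y)=1+\min\{d(x):\ x\mbox{ is a neighbour of }y\}.
\end{equation}
We first show that it is enough to store $d$ modulo $5$. This turns \eqref{e:dp} into a computation of disjunctions, and a mirror lets us perform $\log n$ of them at once. Packing consecutive values into one cell is the idea behind the algorithms of \cite{krs,bkrs}. We schedule the work in blocks of doubling lengths, as is done in on-line multiplication \cite{fs}.

The first lemma is due to Saarela \cite{saa}. We include a short proof.

\begin{lemma}\label{l:lip}
If $w(x..y]$ is a palindrome, then $|d(x)-d(y)|\leq 1$.
\end{lemma}
{\sc Proof.} If $v$ and $uv$ are palindromes, then $u$ is a product of two possibly empty palindromes. Indeed, $uv=v\tilde u$, so $u=st$ and $\tilde u=ts$ for some words $s,t$. Comparing with $\tilde u=\tilde t\tilde s$, we see that $s$ and $t$ are palindromes.

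Clearly $d(y)\leq d(x)+1$. We prove $d(x)\leq d(y)+1$ by induction on $y$, and may assume $x<y$. Let $z$ be a neighbour of $y$ with $d(z)=d(y)-1$. By the observation above, the factor between $x$ and $z$ is a product of two palindromes. So $d(x)\leq d(z)+2$: this is immediate if $z\leq x$, and follows from two applications of the induction hypothesis if $x<z$. \hfill $\Box$

\smallskip
Since $y-1$ is a neighbour of $y$, the lemma shows that $|d(x)-d(y-1)|\leq 2$ for all neighbours $x$ of $y$. Hence $d(y)$ is determined in constant time by $d(y-1)$ and the set of residues modulo $5$ which $d$ takes on the neighbours of $y$.

Let $\tau$ be the least power of two which is at least $\log n$. We may assume that $n$ is large, so that $\tau\leq n$. For each residue $r$ modulo $5$ we keep two bit arrays $X_r$ and $Y_r$, indexed by cuts and initially zero. When $d(x)\equiv r$ has been computed, we set $X_r[x]=1$. The bit $Y_r[y]$ will be set only if $y$ has a neighbour $x$ with $X_r[x]=1$. Each $X_r$ is stored both forwards and backwards. The arrays occupy $O(n/\log n)$ cells, and a segment of $t$ bits is copied, or combined with another by a bitwise operation, in time $O(1+t/\tau)$.

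Suppose that $d(0),\ldots,d(j)$ have been computed. To \emph{apply} a mirror of an $(h,m)$-tile at $j$ is to set $Y_r[y]=1$, for each $r$ and each $y\in(j,j+h]$ which the mirror links to some $x\in[j-12h,j]$ with $X_r[x]=1$.

\begin{lemma}\label{l:apply}
For $h\geq\tau$, a mirror can be applied in time $O(h/\tau+\tau)$, using $O(h)$ additional bits.
\end{lemma}
{\sc Proof.} Fix $r$. Let $I$ and $J$ be the parts of $[j-12h,j]$ and $(j,j+h]$ lying in the domain, and let $c$ be a centre of the mirror. If the mirror is rigid, we replace $Y_r[y]$ by $Y_r[y]\vee X_r[c-y]$ for all $y\in J\cap(c-I)$. This is one operation on a segment of $Y_r$ and a segment of the backward copy of $X_r$.

Suppose that the mirror is flexible with period $p$. Let $q$ be the least multiple of $p$ which is at least $\tau$; then $\tau\leq q<2h$. Form the array
\[
Z[t]=\bigvee\{X_r[x]:\ x\in I,\ -x\equiv t\ (\mathrm{mod}\ q)\},\qquad 0\leq t<q.
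\]
Cutting $I$ into $O(h/q)$ pieces of length at most $q$, we do this in time $O(h/q)\cdot O(q/\tau)=O(h/\tau)$. If $q\neq p$, then $q<2\tau$, and in time $O(\tau)$ we replace each $Z[t]$ by the disjunction of all $Z[t']$ with $t'\equiv t\pmod p$.

The mirror links $x\in I$ and $y\in J$ exactly when $-x\equiv y-c\pmod p$. So it remains to replace $Y_r[y]$ by $Y_r[y]\vee Z[(y-c)\bmod q]$ for $y\in J$. We cut $J$ into pieces in the same way, and this takes time $O(h/\tau)$. \hfill $\Box$

\smallskip
Neighbours at distance less than $6\tau$ are treated separately.

\begin{lemma}\label{l:short}
Let $j$ be a multiple of $\tau$. As $y$ runs through $(j,j+\tau]$, one can maintain the set of neighbours of $y$ which are at least $j-6\tau$, as a string of $O(\tau)$ bits, in total time $O(\tau)$ and space $O(\tau)$.
\end{lemma}
{\sc Proof.} Run Manacher's algorithm on the part of $w$ between the cuts $j-6\tau$ and $j+\tau$. For each centre $c$ it gives the right end $e(c)$ of the longest palindrome with that centre inside this part. Sort the centres into buckets according to $e(c)$. The required neighbours are the numbers $c-y$ with $c$ in
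\[
M_y=\{c<2y:\ e(c)\geq y\}.
\]
We build the bit string of $M_j$ directly. To pass from $M_{y-1}$ to $M_y$, we insert $2y-2$ and $2y-1$, and then delete the centres with $e(c)=y-1$. Each centre is inserted and deleted at most once. \hfill $\Box$

\smallskip
{\sc Proof of Theorem \ref{t:all}.} Compute all tiles with $h\geq\tau$. By Lemma \ref{l:alltiles}, this takes time $O(n)$ and space $O(n/\log n)$. Set $X_0[0]=1$, and do the following for each multiple $j<n$ of $\tau$, in increasing order.
\begin{enumerate}
\item For every power of two $h\in[\tau,n]$ dividing $j$, apply at $j$ the mirrors of the $(h,m)$-tiles with $m\in\{j-6h,j-5h,\ldots,j-2h\}$ and $m\geq 0$.
\item For $y=j+1,\ldots,\min(j+\tau,n)$ and each $r$, set $Y_r[y]=1$ if the set of Lemma \ref{l:short} contains some $x$ with $X_r[x]=1$. This is a bitwise test on $O(1)$ cells. Compute $d(y)$ from $d(y-1)$ and the five bits $Y_r[y]$, and record its residue.
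\end{enumerate}

Every bit set in $Y_r$ comes from a true neighbour. We must check that every neighbour $x$ of $y$ has been taken into account when $d(y)$ is computed. If $y-x<6\tau$, this happens in the second stage. Otherwise, let $h\geq\tau$ be the power of two with $6h\leq y-x<12h$, and let $j'$ be the multiple of $h$ with $j'<y\leq j'+h$. Then
\[
j'-12h<x\leq j'\qquad\mbox{and}\qquad 2j'-12h<x+y\leq 2j'-4h.
\]
So $x$ and $y$ are linked by a mirror of one of the tiles applied at $j'$, and $x$ is taken into account there.

The second stage takes total time $O(n)$. For each $h$, the first stage applies $O(n/h)$ mirrors. By Lemma \ref{l:apply}, its total time is of order at most
\[
\sum_{h}\frac nh\Bigl(\frac h\tau+\tau\Bigr)=O\Bigl(\frac{n\log n}{\tau}+n\Bigr)=O(n),
\]
where $h$ runs over the powers of two in $[\tau,n]$. Only the latest value of $d$ is stored in full, so the space is $O(n/\log n)$. \hfill $\Box$

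\begin{remark}
{\rm A shortest factorization can be output, from right to left, within the same bounds. A neighbour $x$ of $y$ satisfies $d(x)=d(y)-1$ if and only if this holds modulo $5$. We look for one first at distance at most $5$, and then at distances in $[6h,12h)$ for $h=1,2,4,\ldots$, using $O(1)$ tiles from Lemma \ref{l:tile} for each $h$. The time spent is proportional to the length of the palindrome found.}
\end{remark}

\section{Discussion}\label{s:disc}

Our bounds combine into one algorithm which needs no advance information on the word.

\begin{proposition}
For each $\varepsilon>0$ there are $\delta>0$ and an algorithm computing $\pal{w}$ in time $O(n)$, which uses space $O(n/\log n)$ on all words and space $O(n^\varepsilon)$ on all words with $\pal{w}\leq\delta\log n/\log\log n$.
\end{proposition}
{\sc Proof.} We may assume $\varepsilon<1$. Apply Theorem \ref{t:opt} with $k=\lceil\delta\log n/\log\log n\rceil$. For small $\delta$, its space bound is $O(n^\varepsilon)$. If the palindromic length exceeds $k$, apply Theorem \ref{t:all}. \hfill $\Box$

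\smallskip
One can also apply Theorem \ref{t:opt} with $k=1,2,4,\ldots$. This gives space $(2k)^{O(k)}$ with $k=\pal{w}$, but the time becomes $O(n\log(k+1))$.

It is shown in \cite{bes} that encoding which prefixes of a word are products of $i$ palindromes, for all $i\leq k$, can require $\Omega(k^{-k}(\log_3n)^k)$ bits. This does not conflict with Theorems \ref{t:k} and \ref{t:opt}, whose algorithms never store these prefixes. It does show that, for large fixed $k$, constant space cannot be reached by storing them, as the algorithm of \cite{bes} does.

For words of large palindromic length, our space bound is $O(n)$ bits. This is sublinear in the sense of Question \ref{q}, but over a fixed alphabet it is of the same order as the input. We do not know whether linear time is possible with $o(n)$ bits for all words. Nor do we know whether the factor $(2k)^{O(k)}$ in Theorems \ref{t:k} and \ref{t:opt} can be replaced by a polynomial in $k$.

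\end{document}
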